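\documentstyle[preprint,prb,aps]{revtex}

\begin{document} \draft

\title{Bounds on the Core-shell Contact of Ni-Ag Nanoparticles from their
Low-frequency Raman Line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}

The low-frequency Raman line of nickel-silver nanoparticles is known to be
compatible with a silver shell loosely bonded to a nickel core. In the same
continuum description, this observation is turned here into necessary conditions
on the interface. For a uniform interface, the exact set of admissible normal and
tangential stiffnesses is determined. The normal stiffness is at most
$2.3\times10^{18}\,N/m^3$ if the scatterers exceed the most probable diameter by
no more than 10 to $32\,\%$, depending on the sample. A sliding contact, and even
a graphite-like van der Waals contact, remain excluded up to 1.85 times this
diameter. For an arbitrary contact pattern, an inequality is proved between the
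number of low-frequency modes and a surface average of the stiffness. At the most
probable diameter, a partly bonded shell must be detached over at least
$11\,\%$ of the interface to have one mode at or below the Raman line, and over at
least $28\,\%$ to have five, whatever the shape of the detached regions.

\end{abstract}

\section{INTRODUCTION}

The low-frequency Raman spectrum of a silver nanoparticle excited near its
plasmon resonance is dominated by the quadrupolar Lamb mode
\cite{Lam82,Duv92,Pal99}. In a composite particle, the frequency of this mode
depends on how the constituents hold together. Portales {\it et al.} \cite{Por02}
found that the line of Ni-Ag particles lies 2.4 to 3.4 times lower than expected
for a bonded core-shell sphere, and near the frequency of a free silver shell.
They obtained a similar agreement with one choice of a very soft interlayer, and
concluded that the shell is loosely bonded. This comparison of three models does
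not tell how stiff the contact may be, whether sliding would suffice, or what
happens if the contact is patchy.

Later work treated the radial modes of bonded and disengaged shells
\cite{Gui07,Kir08}, and established the breathing mode as a test of the contact
quality in metal-silica particles \cite{Cru11,Dac18}. A partial contact is
classically represented by uniform springs \cite{Jon67}. This representation has
been used for spherical inclusions \cite{Has91}, polymer-grafted colloids
\cite{Alo15} and, recently, weakly adhering films \cite{Rob26}. We know of no
previous bound on the stiffness of the Ni/Ag interface, nor of any vibrational
bound for a core-shell particle whose contact pattern is unknown.

Three questions are treated below: (1) whether any bonded arrangement of the two
metals can give the observed line, (2) which uniform interfaces can give it,
(3) what the line implies when the contact varies arbitrarily from point to
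point.

\section{MODEL}

\subsection{Samples and parameters}

All the Raman data come from Ref.~\onlinecite{Por02}. For $Ni_xAg_{1-x}$ with
$x=0.75$, 0.50 and 0.25, the line is at 10.1, 8.2 and $8.8\,cm^{-1}$, and the most
probable diameter is $D_{max}=2.3$, 3.0 and $2.8\,nm$. As in that work, the
particle is an elastic continuum with a free outer surface. Its radius is $b=D/2$,
and the concentric core has radius $a=\alpha b$. The bulk atomic volumes give
$\alpha=0.870$, 0.731 and 0.560.

Let $\epsilon=(v_t/v_l)^2$ be the squared ratio of the sound velocities. For
silver we take $\rho=10500\,kg/m^3$, $v_t=1660\,m/s$ and $\epsilon=0.21$, and for
nickel $8900\,kg/m^3$, $3000\,m/s$ and $0.25$. The shear moduli are
$\mu=28.93\,GPa$ and $\mu_c=80.1\,GPa$. With $\omega$ the angular frequency and
$Q=\omega/v_t[Ag]$, the measured lines correspond to $Qb=1.318$, 1.396 and 1.398
at $D=D_{max}$. The numbers given below follow by direct arithmetic from the
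formulas of the Appendices.

\subsection{Variational technique}

The displacement ${\bf u}$ may jump at $r=a$. This jump, or slip, has a normal
part $s_n$ and a tangential part ${\bf s}_t$, which are resisted by stiffnesses
$k_n$ and $k_t$ per unit area. These are functions of position with values between
0 (no contact) and $\infty$ (perfect bond). With $e$ the strain and local material
constants, we define
\begin{equation}
H[{\bf u}]=\int\left[\lambda({\rm div}\,{\bf u})^2+2\mu\,e\!:\!e
-\rho\omega^2|{\bf u}|^2\right]dV
+\int_{r=a}\left(k_ns_n^2+k_t|{\bf s}_t|^2\right)dS .
\label{H}
\end{equation}
By Rayleigh's principle, the number of modes below $\omega$ is the largest
dimension of a space of fields on which $H$ is negative definite. Six of these
modes are the rigid motions of the whole particle. The others will be called
internal.

\section{RESULTS}

\subsection{Bonded particles}

Nickel is both stiffer and lighter than silver. Replacing silver by nickel
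anywhere in a bonded sphere therefore increases $H$. The same holds for any other
stiffer and lighter phase, such as a dense oxide. The lowest internal mode of a
silver sphere is torsional, at $Qb=2.50$, and its quadrupolar mode is at $Qb=2.65$
\cite{Lam82,Eri75}. Hence no fully bonded sphere with $D<1.78\,D_{max}$ has an
internal mode as low as the observed line. This covers concentric, off-center,
Janus and densely oxidized particles alike.

\subsection{Uniform interface}

Let $k_n$ and $k_t$ be constant, and consider spheroidal fields with $l=2$ and
$Qb<2.65$. By the preceding comparison, $H$ is positive on those without slip. At
given slip amplitudes $s=(s_n,s_t)$, it therefore has a minimum, which is reached
by the solution of the Navier equation with a continuous traction $T$ at $r=a$.
For this solution $s=-CT$, where $C$ is the symmetric $2\times2$ dynamic
compliance of Appendix A. An integration by parts gives
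\begin{equation}
\min H=a^2\,s\cdot(C^{-1}+k)\,s,\qquad k={\rm diag}(k_n,k_t).
\end{equation}

In all the cases of Table I, $C_{nn}$, $C_{tt}$ and $\det C$ are negative, so that
the diagonal of $C^{-1}$ is positive. The matrix $C^{-1}+k$ then fails to be
positive definite exactly when its determinant is not positive, that is when
$\det(1+Ck)\geq0$. Consequently, {\it the particle has a quadrupolar mode at or
below $\omega$ if and only if}
\begin{equation}
\frac{k_n}{K_n}+\frac{k_t}{K_t}+\frac{k_nk_t}{K_\times^2}\leq1,
\label{uniform}
\end{equation}
where $K_n=-1/C_{nn}$, $K_t=-1/C_{tt}$ and $K_\times^2=-1/\det C$. Equality places
the fundamental mode exactly at $\omega$, so this bound cannot be improved.

Table I gives the three constants at the measured frequency, for several assumed
diameters of the scatterers. Dilating a particle and a trial field by a factor
$f>1$ divides the elastic part of the Rayleigh quotient by $f^2$ and its interface
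part by $f$. Each row is thus also a necessary condition for every smaller
diameter.

\subsection{Arbitrary contact pattern}

The functions $k_n$ and $k_t$ are now arbitrary. The values of $l$ are then mixed,
and the selection rules of the sphere no longer apply. In particular, the line
could come from a blister or from a motion of the core within the shell, and could
lie below the free-shell frequency. The following statement covers all these
cases.

{\it If a particle of diameter $D_{max}$ has $N\geq1$ internal modes at or below
the observed line, then}
\begin{equation}
\left\langle\frac{\Lambda}{\Lambda+k_t}\right\rangle\geq\frac{\max(N,2)}{M},
\label{main}
\end{equation}
{\it where the brackets denote the average over the interface. If $N\geq11$, one
has in addition}
\begin{equation}
\left\langle\frac{\Lambda}{\Lambda+k_t}\right\rangle\geq
\frac{\Lambda}{\Lambda-z_2}.
\label{quintet}
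\end{equation}
The constants $\Lambda$, $M$ and $z_2$ do not depend on the pattern and are given
in Table II. The count $N=11$ is that of a free shell at its quadrupolar
frequency: six relative rigid motions and five quadrupolar modes.

The proof adapts the counting principle of Birman and Schwinger \cite{Bir61}, with
a pointwise estimate of the kind used by Li and Yau and by Donoho and Stark
\cite{Li83}. We take $\omega$ slightly above the line, with $(Qb)^2=y_b$ as in
Table II. The tangential displacements of the shell and of the core at $r=a$ are
expanded on the real orthonormal tangential harmonics ${\bf e}_j$ of the
interface, spheroidal and torsional. Let $X_j^s$ and $X_j^c$ be their
coefficients. It is shown in Appendix B that the volume integral in Eq.~(\ref{H})
is at least
\begin{equation}
\sum_j\left[z_j^s(X_j^s)^2+z_j^c(X_j^c)^2\right]
=\sum_j\left[z_j(X_j^s-X_j^c)^2
+\frac{(z_j^sX_j^s+z_j^cX_j^c)^2}{z_j^s+z_j^c}\right],
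\label{channels}
\end{equation}
where $z_j=z_j^sz_j^c/(z_j^s+z_j^c)$. There are eleven exceptional harmonics: the
six with $l=1$, and the five spheroidal ones with $l=2$, whose common $z_j$ is
denoted by $z_2$. For all the others $z_j\geq\Lambda>0$. The denominators
$z_j^s+z_j^c$ are positive, except for $l=1$.

The $N$ modes and the rigid motions span a space of dimension $N+6$ on which $H$
is negative definite. Imposing $z_j^sX_j^s+z_j^cX_j^c=0$ for the six harmonics
with $l=1$ leaves a subspace $E$ of dimension at least $N$. We discard the term in
$k_n$ and the last term of Eq.~(\ref{channels}), which are nonnegative on $E$.
Every nonzero field of $E$ then satisfies
\begin{equation}
0>H\geq\int(\Lambda+k_t)|{\bf s}_t|^2dS
-\Lambda\sum_{j=1}^{11}p_j\left(\int{\bf e}_j\cdot{\bf s}_t\,dS\right)^2,
\label{reduced}
\end{equation}
with $p_j=1-z_j/\Lambda>0$. We define $M=\sum_{j=1}^{11}p_j$.

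Set $w=\Lambda/(\Lambda+k_t)$ and ${\bf s}_t=\sqrt w\,{\bf h}$, with ${\bf h}=0$
where $k_t=\infty$. Let $B$ be the positive operator of finite rank defined by
\begin{equation}
({\bf h},B{\bf h})=\sum_{j=1}^{11}p_j
\left(\int\sqrt w\;{\bf e}_j\cdot{\bf h}\,dS\right)^2 .
\end{equation}
Equation (\ref{reduced}) reads $({\bf h},B{\bf h})>\|{\bf h}\|^2$. The map from
$E$ to ${\bf h}$ is therefore injective, and $B$ has at least $N$ eigenvalues
larger than 1.

The eleven harmonics form complete multiplets. By rotational invariance, the
tensor $\sum_jp_j\,{\bf e}_j\otimes{\bf e}_j$ is everywhere equal to $M/(2S)$
times the identity of the tangent plane, with $S=4\pi a^2$. This gives first
${\rm Tr}\,B=M\langle w\rangle$, so that $M\langle w\rangle\geq N$. Secondly, the
vector with the eleven components $\sqrt{p_j}\,{\bf e}_j\cdot{\bf h}$ has length
$\sqrt{M/(2S)}\,|{\bf h}|$ at each point. The triangle and Cauchy-Schwarz
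inequalities yield
\begin{equation}
({\bf h},B{\bf h})\leq\frac{M}{2S}\left(\int\sqrt w\,|{\bf h}|\,dS\right)^2
\leq\frac M2\langle w\rangle\|{\bf h}\|^2 .
\end{equation}
Hence $M\langle w\rangle\geq2$, and Eq.~(\ref{main}) is proved.

If $N\geq11$, one can also require that ${\bf s}_t$ have no $l=1$ component, and
five dimensions remain. Only the five harmonics with $l=2$ then contribute to the
sum in Eq.~(\ref{reduced}). The trace argument gives
$5(1-z_2/\Lambda)\langle w\rangle\geq5$, which is Eq.~(\ref{quintet}). The same
conclusion holds, whatever $N$, if the pattern has icosahedral symmetry and the
line is a five-fold degenerate multiplet of that group, because such a multiplet
has no $l=1$ component.

\section{INTERPRETATION}

The free-shell frequencies of Ref.~\onlinecite{Por02} coincide with the measured
ones for $D/D_{max}=0.99$, 1.06 and 1.27. Uniform springs can only raise them, so
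that no uniform interface removes the misfit of the third sample. For each sample,
the first row of Table I allows a somewhat larger diameter, $D/D_{max}=1.10$, 1.11
and 1.32. The three samples then obey
\begin{equation}
k_n\leq2.3\times10^{18}\,N/m^3,\qquad k_t\leq3.4\times10^{18}\,N/m^3 .
\end{equation}
The interlayer chosen in Ref.~\onlinecite{Por02} corresponds to about
$10^{18}\,N/m^3$. It is thus close to the stiffest one possible at these
diameters.

For comparison, two adjacent (111) planes of silver, $0.236\,nm$ apart, are held
by about $5.8\times10^{20}\,N/m^3$. For two planes of graphite, the moduli 38.7
and $5.0\,GPa$ \cite{Bos07} and the spacing $0.335\,nm$ give
$k_n=1.16\times10^{20}\,N/m^3$ and $k_t=1.5\times10^{19}\,N/m^3$. In the normal
direction, the Ni/Ag interface must then be at least 250 times softer than a
metallic contact, and 50 times softer than this van der Waals contact. Such values
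suggest an actual gap. A lattice mismatch which merely lets the shell slide is not
sufficient, since $k_t=0$ with $k_n=\infty$ violates Eq.~(\ref{uniform}).

These numerical limits depend on the assumed diameter, but the exclusions hold
over a wide range. The sliding contact and the graphite contact violate
Eq.~(\ref{uniform}) in every row of Table I, hence for all $D\leq1.85\,D_{max}$.
In the least favorable row, the left-hand side is 1.4 for graphite.

Elastic anisotropy does not restore these contacts either. The smallest shear
moduli of crystalline silver and nickel, 15 and $50\,GPa$ \cite{Kittel}, exceed
$\mu/2$ and $\mu_c/2$. For any texture, the elastic energy is therefore at least
half of that used here. If $H\leq0$ on a quadrupolar field at $D=D_{max}$, the
same holds in the isotropic model with stiffness $2k$ and frequency
$\sqrt2\,\omega$, for which $Qb<2$. The rows $Qb=2$ thus remain valid bounds for
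such a vibration.

When the interface consists of bonded and detached regions, $\langle w\rangle$ is
the detached fraction of its area. A single mode of any symmetry requires, by
Eq.~(\ref{main}), fractions of at least 11, 12 and $17\,\%$ in the three samples.
Five modes, as in the quadrupolar assignment, require 28, 30 and $43\,\%$. For
$x=0.75$, where the free shell does have eleven internal modes below the line,
keeping them all requires at least $86\,\%$ by Eq.~(\ref{quintet}). These
percentages are not claimed to be optimal. The saturating average, on the other
hand, cannot be replaced by a bound on $\langle k_t\rangle$. A bonded spot of
radius $d$ makes $\langle k_t\rangle$ infinite, whereas cutting off the free modes
around it costs only an energy of order $d$.

The bounds rest on the continuum description and on the free outer surface. The
first is a strong assumption for $x=0.75$, where the nominal shell is thinner than
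an atomic layer. Moreover, the position of the line cannot exclude scattering by
much larger particles: scaling the frequencies of Ref.~\onlinecite{Por02}, bonded
ones would need diameters of 7.9, 8.8 and $6.8\,nm$. The weight of large particles
has been discussed in Refs.~\onlinecite{Duv01} and \onlinecite{Bac07}. As an
estimate, an intensity proportional to the volume and a frequency proportional to
$1/D$ weight the size distribution by $D^5$. This moves the maximum of a
log-normal law of logarithmic width $\Delta$ to $D_{max}\exp(5\Delta^2)$, which
stays within the range of Table I for $\Delta\leq0.35$.

\section{CONCLUSION}

Within continuum elasticity, the Raman line of Ni-Ag nanoparticles requires a
loose interface, unless it comes from particles at least 1.78 times larger than
the most probable ones. Equation (\ref{uniform}) gives all the admissible uniform
interfaces, and excludes both sliding and graphite-like contacts. Equations
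(\ref{main}) and (\ref{quintet}) constrain every non-uniform interface, the first
one without any assignment of the observed mode. Only the radii, densities and
sound velocities enter, so that the method can be applied to other core-shell
particles.

\appendix

\section{Quadrupolar compliance of the interface}

Let $Y$ be a real normalized spherical harmonic, $L=l(l+1)$, and $\nabla_1$ the
gradient on the unit sphere. The displacement is a sum of terms
\begin{equation}
{\bf u}=U(r)\,Y{\bf e}_r+V(r)\frac{\nabla_1Y}{\sqrt L}
+W(r)\,{\bf e}_r\times\frac{\nabla_1Y}{\sqrt L}.
\end{equation}
In each material we put $y=(\omega r/v_t)^2$. Let $p$ be a combination of the two
spherical Bessel functions of order 2 and argument $\xi=\sqrt{\epsilon y}$, and
$\tilde p$ be $\xi$ times the same combination of order 3. Let $g$ and $\tilde g$
be defined likewise, with $\xi=\sqrt y$ and independent coefficients. The
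spheroidal solutions with $l=2$ and their tractions are \cite{Por02,Eri75}
\begin{equation}
\begin{array}{ll}
rU=2p-\tilde p+6g,\quad&
r^2T_n/2\mu=(2-y/2)p+2\tilde p+6(g-\tilde g),\\
rV/\sqrt6=p+3g-\tilde g,\quad&
r^2T_t/2\sqrt6\mu=p-\tilde p+(3-y/2)g+\tilde g .
\end{array}
\label{bessel}
\end{equation}
In the shell, the condition $T(b)=0$ leaves two solutions, which define $C^s$ by
$(U,V)=-C^sT$ at $r=a$. In the core, the two regular solutions define $C^c$ by
$(U,V)=C^cT$. Then $C=C^s+C^c$.

For example, take $x=0.75$ and $Qb=2$. For two shell solutions, the values of
$(rU,\,rV/\sqrt6;\;r^2T_n/2\mu,\,r^2T_t/2\sqrt6\mu)$ at $r=a$ are
$(1.5304,\,1.2875;\;1.7718,\,-0.6221)$ and
$(4.4910,\,2.5037;\;2.6509,\,-0.7049)$. In units of $a/\mu$, the elements
$(nn,nt,tt)$ are $(-2.143,-1.989,-1.278)$ for $C^s$ and $(0.134,0.059,0.147)$ for
$C^c$. The two off-diagonal elements of $C^s$ are obtained independently, and
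their equality checks the arithmetic of each row of Table I.

\section{Lower bounds for all the harmonics}

\subsection{Reduction to a differential inequality}

The volume integral in Eq.~(\ref{H}) is a sum over the harmonics, whatever the
contact pattern. Each harmonic contributes $\int\mu(q_S+q_T)\,dr$. Put
$F=2U-\sqrt LV$, $\gamma=rV'-V+\sqrt LU$ and $\eta=3-4\epsilon$, which is 2.16 in
silver and 2 in nickel. The usual expressions \cite{Dah98} can be arranged as
\begin{eqnarray}
q_S&=&\epsilon^{-1}[rU'+(1-2\epsilon)F]^2+\gamma^2+\eta F^2+(L-2)V^2-y(U^2+V^2),\\
q_T&=&(rW'-W)^2+(L-2-y)W^2 .
\end{eqnarray}
Here $y\leq1.96<4\eta$. For $l=0$, $q_S\geq(4\eta-y)U^2\geq0$, and this term is
discarded.

For $l\geq1$, let $\sigma(r)$ be a smooth function and $\tau=(r\sigma)'$. We add
to $q_S$ the derivative
\begin{equation}
(r\sigma V^2)'=\tau V^2+2\sigma V(\gamma+V-\sqrt LU).
\end{equation}
Dropping the first square of $q_S$, and minimizing over $\gamma$ and $U$, gives
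$q_S+(r\sigma V^2)'\geq RV^2$, where
\begin{equation}
R=\tau+LG-2-y+2\sigma-\sigma^2,\qquad
G=1+\eta-\frac{(2\eta+\sigma)^2}{4\eta-y}.
\label{R}
\end{equation}
In the same way $q_T+(r\sigma W^2)'\geq RW^2$, with $G$ replaced by 1. The
condition $R\geq0$ is a scalar relaxation of the Riccati equation for the
impedance of a sphere \cite{Nor12}.

Suppose that $R\geq0$ in the shell and $\sigma(b)=0$. Integration shows that the
shell contributes at least $\mu a\sigma(a)V(a)^2$, and similarly for $W$. Since
$X_j=aV(a)$ or $aW(a)$, any $z^s\leq\mu\sigma(a)/a$ can be used in
Eq.~(\ref{channels}). In the core, $R\geq0$ allows any
$z^c\leq-\mu_c\sigma(a)/a$. It remains to exhibit such functions $\sigma$. For the
spheroidal harmonics with $l=1$, Eq.~(\ref{R}) simplifies to
\begin{equation}
R=\tau-\frac32y-\frac{(y+2\sigma)^2}{2(4\eta-y)}-\sigma^2 .
\label{R1}
\end{equation}

\subsection{Core}

In the core $y\leq0.41$. For $l\geq2$ we take $\sigma=-0.9$. Then $G\geq1$ and
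$R\geq0.08$ for both polarizations, and $z^c=2.49\,\mu/a$. For $l=1$ we take
$\sigma=0.6y$ in the spheroidal case, where $R\geq y(0.3-0.68y)\geq0$, and
$\sigma=0.21y$ in the torsional case, where $R=y(0.05-0.0441y)\geq0$. The
corresponding $z^c$ are $-0.6\rho_c\omega^2a$ and $-0.21\rho_c\omega^2a$, with
$\rho_c$ the density of nickel.

\subsection{Shell, $l=1$}

For $\sigma\leq0$ one has $(y+2\sigma)^2\leq y^2+4\sigma^2$, and Eq.~(\ref{R1})
gives $R\geq\tau-1.65y-1.3\sigma^2$. It is therefore enough to find a nonpositive
solution of
\begin{equation}
\tau+(n-2)\sigma=c_1y+c_2\sigma^2,
\end{equation}
with $(n,c_1,c_2)=(2,1.65,1.3)$ in the spheroidal case and $(4,1,1)$ in the
torsional case. A solution is $\sigma=-r\theta'/(c_2\theta)$, where
$(r^n\theta')'=-c_1c_2Q^2r^n\theta$, $\theta(b)=1$ and $\theta'(b)=0$. Going
inwards, as long as $\theta>0$, one has $\theta\leq1$ and
$0\leq r^n\theta'\leq c_1c_2Q^2(b^{n+1}-r^{n+1})/(n+1)$. Consequently
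\begin{equation}
\theta\geq\theta_*=1-\frac{c_1c_2y_b}{n+1}
\left[\frac{\alpha^{1-n}-1}{n-1}-\frac{1-\alpha^2}{2}\right].
\end{equation}
In all six cases $\theta_*>0.37$. The solution thus exists down to $r=a$, and
\begin{equation}
\sigma(a)\geq-\frac{c_1y_b(1-\alpha^{n+1})}{(n+1)\,\alpha^{n-1}\theta_*}.
\end{equation}
This gives the values of $z^s$ for $l=1$ in Table II.

\subsection{Shell, $l\geq2$}

With $t=(b-r)/(b-a)$, we take $\sigma=2t(1-t)\sigma_1+t^2\sigma_2$. The point
$(y,\sigma,\tau)$ is then the average, with weights $(1-t)^2$, $2t(1-t)$ and
$t^2$, of the three points
\begin{equation}
\begin{array}{l}
P_0=\left(y_b,\;0,\;-2\sigma_1/(1-\alpha)\right),\\
P_1=\left(\alpha y_b,\;\sigma_1,\;2\sigma_1-\sigma_2/(1-\alpha)\right),\\
P_2=\left(\alpha^2y_b,\;\sigma_2,\;
\sigma_2-2\alpha(\sigma_2-\sigma_1)/(1-\alpha)\right).
\end{array}
\end{equation}
The square of an affine function divided by a positive affine function is convex.
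Hence $G$ and $R$ are concave in $(y,\sigma,\tau)$, and they are positive
throughout the shell if they are positive at these three points.

The first pair $(\sigma_1,\sigma_2)$ of Table III does this for $R$ in the
spheroidal case $l=2$. The second pair does it for $G$, and for the concave
function $R_*$ obtained by replacing $LG$ by $\min(12G,6)$ in $R$. Since $G>0$,
one has $R\geq R_*$ for all spheroidal harmonics with $l\geq3$ and all torsional
ones with $l\geq2$. The infinite remainder of the expansion is thus bounded
without truncation. In both cases $z^s=\mu\sigma_2/a$, which completes the proof
of the bound (\ref{channels}).

\begin{table}
\caption{Uniform interface at the measured Raman frequency. The compliances are in
units of $a/\mu$, and the constants of Eq.~(\protect\ref{uniform}) in
$10^{18}\,N/m^3$.}
\begin{tabular}{ccccccccc}
$x$&$Qb$&$D/D_{max}$&$-C_{nn}$&$-C_{nt}$&$-C_{tt}$&$K_n$&$K_t$&$K_\times$\\
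\hline
0.75&1.45&1.10&12.75&10.46&7.945&2.06&3.31&9.2\\
    &2.00&1.52&2.009&1.930&1.131&9.49&16.8&15.8\\
    &2.60&1.97&0.716&0.940&0.308&20.5&47.6&18.0\\
0.50&1.55&1.11&13.17&12.43&11.28&1.80&2.11&9.7\\
    &2.00&1.43&1.166&1.308&0.961&15.8&19.2&24.0\\
    &2.60&1.86&0.284&0.510&0.214&49.8&66.2&31.8\\
0.25&1.85&1.32&12.25&13.28&13.94&2.28&2.00&11.8\\
    &2.00&1.43&1.798&2.137&2.060&14.3&12.5&27.8\\
    &2.60&1.86&0.137&0.375&0.181&145&110&58.3\\
\end{tabular}
\end{table}

\begin{table}
\caption{Constants for an arbitrary contact pattern at $D=D_{max}$. The triples
are $z^s,\,z^c;\,z$ in units of $\mu/a$, rounded downwards. $M$ is rounded
upwards.}
\begin{tabular}{lccc}
&$x=0.75$&$x=0.50$&$x=0.25$\\
\hline
$y_b$&1.74&1.95&1.96\\
Spheroidal, $l=1$&$-0.390,-0.670;-0.247$&$-1.11,-0.530;-0.359$&$-4.18,-0.313;-0.292$\\
Torsional, $l=1$&$-0.270,-0.235;-0.126$&$-0.890,-0.186;-0.154$&$-4.05,-0.110;-0.108$\\
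Spheroidal, $l=2$ ($z=z_2$)&$-0.031,2.49;-0.032$&$-0.010,2.49;-0.011$&$0.218,2.49;0.200$\\
All others ($z=\Lambda$)&$0.219,2.49;0.201$&$0.339,2.49;0.298$&$0.550,2.49;0.450$\\
$\Lambda$ ($10^{18}\,N/m^3$)&5.8&7.9&16.6\\
$M$&17.4&16.4&11.5\\
\end{tabular}
\end{table}

\begin{table}
\caption{Verification of the shell inequalities for $l\geq2$. The values of $R$,
$R_*$ and $G$ are given at $P_0$, $P_1$, $P_2$.}
\begin{tabular}{lccc}
&$x=0.75$&$x=0.50$&$x=0.25$\\
\hline
Spheroidal, $l=2$: $\sigma_1,\sigma_2$&$-0.066,-0.031$&$-0.233,-0.010$&$-0.389,0.218$\\
$R$&0.007, 0.180, 0.008&0.005, 0.694, 0.007&0.006, 1.367, 0.010\\
All others: $\sigma_1,\sigma_2$&0.111, 0.219&0.066, 0.339&0.095, 0.550\\
$R_*$&0.016, 0.091, 0.006&0.004, 1.497, 0.014&0.003, 2.023, 0.032\\
$G$&0.455, 0.405, 0.347&0.370, 0.494, 0.303&0.366, 0.576, 0.205\\
\end{tabular}
\end{table}

\end{document}
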